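\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem*{THMA}{Theorem \ref{thm:outer}}
\newtheorem*{THMB}{Theorem \ref{thm:hard}}
\theoremstyle{definition}
\newtheorem{definition}[THM]{Definition}
\newtheorem{claim}{Claim}[THM]

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\sctw{\operatorname{sctw}}
\newcommand\dptw{\operatorname{dspghtw}}
\newcommand\cl{\operatorname{cl}}

\title{Strongly Chordal Treewidth:\\ Excluded Outerplanar Minors and Intractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{strongly chordal treewidth} of a graph is the least $k$ such that the graph has a strongly chordal supergraph with clique number at most $k+1$. It lies between treewidth and pathwidth. Robertson and Seymour proved that a minor-closed class has bounded pathwidth if and only if it excludes a forest, and bounded treewidth if and only if it excludes a planar graph. We prove that it has bounded strongly chordal treewidth if and only if it excludes an outerplanar graph.

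We also determine the parameterized complexity of strongly chordal treewidth: it is XALP-complete, and hence W[$t$]-hard for all $t$. The same reduction shows that \emph{directed spaghetti treewidth} is XALP-hard. Unless $\mathrm{FPT}=\mathrm{W}[1]$, this answers a question of Bodlaender, Kratsch, Kreuzen, Kwon and Ok in the negative and refutes their conjecture. Along the way, we express strongly chordal treewidth exactly in terms of elimination orderings.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Treedepth}, \emph{pathwidth} and \emph{treewidth} can all be defined by minimizing the clique number over the supergraphs from some class of chordal graphs. They share two fundamental properties. Each is fixed-parameter tractable, and for each there is a familiar type of graph whose exclusion as a minor is equivalent to the parameter being bounded: paths~\cite{NO12}, forests~\cite{RS1} and planar graphs~\cite{RS5}, respectively.

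Starting from Courcelle's \emph{special treewidth}~\cite{Courcelle12}, Bodlaender, Kratsch, Kreuzen, Kwon and Ok~\cite{BKKKO} used other classes of chordal graphs to define parameters between pathwidth and treewidth. These are \emph{strongly chordal treewidth} ($\sctw$), \emph{spaghetti treewidth} and \emph{directed spaghetti treewidth} ($\dptw$). Their hope was that such parameters would connect the two classical ones, both structurally and algorithmically.

They characterized width two in each case. For example, $\sctw(G)\le2$ if and only if $G$ has neither $K_4$ nor the $3$-sun $S_3$ as a minor. They also showed that for $k\ge3$ the graphs of width at most $k$ do not form a minor-closed class, so that no such description exists for larger widths. On the algorithmic side, special treewidth and spaghetti treewidth are fixed-parameter tractable~\cite{BKK13}. The authors of~\cite{BKKKO} conjectured that directed spaghetti treewidth is too, and asked whether strongly chordal treewidth is.

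In this paper, we show that strongly chordal treewidth has the first of the two fundamental properties and, under standard assumptions, lacks the second.

\begin{THMA}
A minor-closed class of graphs has bounded strongly chordal treewidth if and only if it does not contain all outerplanar graphs.
\end{THMA}

\noindent More precisely, we define outerplanar graphs $O_d$ whose strongly chordal treewidth tends to infinity with $d$. We then prove that every graph of treewidth less than $w$ with no $O_d$ minor has strongly chordal treewidth at most $2^{O(w)}d$. Table~\ref{tab:overview} places the theorem among the classical ones.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Parameter & Supergraphs & Excluded minor\\
\hline
treedepth & trivially perfect & a path \cite{NO12}\\
pathwidth & interval & a forest \cite{RS1}\\
strongly chordal tw & strongly chordal & an outerplanar graph (Th.~\ref{thm:outer})\\
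treewidth & chordal & a planar graph \cite{RS5}\\
\hline
\end{tabular}
\caption{Each parameter is bounded on a minor-closed class exactly when the class excludes a graph of the type in the last column.}\label{tab:overview}
\end{table}

Our second result settles both algorithmic problems of~\cite{BKKKO}.

\begin{THMB}
With $k$ as the parameter, deciding whether $\sctw(G)\le k$ is $\mathrm{XALP}$-complete, and deciding whether $\dptw(G)\le k$ is $\mathrm{XALP}$-hard. In particular, both problems are $\mathrm{W}[t]$-hard for all $t$. Under the Exponential Time Hypothesis, neither can be solved on $n$-vertex graphs in time $f(k)n^{o(k)}$ for a computable function $f$.
\end{THMB}

\noindent For strongly chordal treewidth, we give a matching algorithm with running time $f(k)n^{k+O(1)}$. A single reduction proves both hardness results. The only property of the supergraphs that its soundness uses is that they are chordal and have no induced $S_3$.

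Theorem~\ref{thm:outer} belongs to the study of excluded minors that lie between forests and planar graphs. Dang and Thomas~\cite{DT17}, and Huynh, Joret, Micek and Wood~\cite{HJMW20}, showed that $2$-connected graphs excluding both an outerplanar graph and an apex-forest have bounded pathwidth. Dujmovi\'c, Eppstein, Joret, Morin and Wood~\cite{DEJMW20} showed that a minor-closed class excludes an apex-forest if and only if it has bounded layered pathwidth. The closest work that we know is by Chudnovsky, Codsi, Divoux, Seymour and Yepremyan~\cite{CCDSY26}. They describe the \emph{series-parallel} graphs that exclude an outerplanar graph, by tree decompositions of bounded height with restricted torsos. They also announce a structure theorem for all graphs that exclude a series-parallel graph. Our proof uses none of these results. The form of our bound resembles the bound on pathwidth, in terms of treewidth and binary tree minors, of Groenland, Joret, Nadara and Walczak~\cite{GJNW23}.

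The class XALP was introduced by Bodlaender, Groenland, Jacob, Pilipczuk and Pilipczuk~\cite{BGJPP22}. Tree-partition-width and domino treewidth are earlier examples of XALP-complete width parameters~\cite{BGJ22}. We take the idea of non-decreasing counters with checks from Bodlaender, Groenland, Nederlof and Swennenhuis~\cite{BGNS21}.

Section~\ref{sec:prelim} contains definitions and known results. In Section~\ref{sec:order}, we characterize strongly chordal treewidth by elimination orderings. We prove Theorem~\ref{thm:outer} in Section~\ref{sec:outer} and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A set $C$ of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. We write $N(C)$ for the set of vertices outside $C$ that have a neighbor in $C$, and $\omega(G)$ for the clique number of $G$.

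\subsection{Graph Classes}

A graph is \emph{chordal} if it has no induced cycle of length at least four. Equivalently, it is an intersection graph of subtrees of a tree. Every chordal graph has a \emph{clique tree}, that is, a tree decomposition whose bags are its maximal cliques~\cite{Gavril74}. A chordal graph is \emph{strongly chordal} if each even cycle of length at least six has a chord whose ends are at odd distance on the cycle. A \emph{DV graph} is an intersection graph of directed paths in an oriented tree.

The parameters $\sctw(G)$ and $\dptw(G)$ are the least $k$ such that $G$ has a supergraph $H$ with $\omega(H)\le k+1$ that is strongly chordal, respectively a DV graph.

The \emph{$3$-sun} $S_3$ consists of a triangle $v_1v_2v_3$ and an independent set $\{y_1,y_2,y_3\}$, where $y_i$ is adjacent to $v_j$ exactly when $i\ne j$. Neither a strongly chordal graph~\cite{Farber83} nor a DV graph~\cite{Panda99} has an induced $S_3$.

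\begin{definition}
The graph $O_d$ has as vertices the multiples of $2^{-d}$ in $[0,1]$. Two vertices are adjacent if they are consecutive multiples of $2^{-j}$ for some $0\le j\le d$. The vertices $0$ and $1$ are the \emph{roots}. The \emph{depth} of a vertex $v$ is the least $j\ge0$ such that $2^jv$ is an integer.
\end{definition}

Thus $O_0$ is an edge, and $O_{d+1}$ arises from two copies of $O_d$ by identifying one root of each and joining the other two roots by an edge. Each $O_d$ is outerplanar. Conversely, every outerplanar graph on $d$ vertices is a subgraph of $O_d$: extend it to a triangulated polygon and take the ends of an outer edge as the roots. An $O_d$ minor is \emph{rooted at $p$ and $q$} if the branch sets of the two roots contain $p$ and $q$, respectively.

\subsection{Totally Balanced Families}

Let $\mathcal B$ be a family of subsets of a finite set $V$. A \emph{special cycle} of length $t\ge3$ consists of distinct $v_1,\dots,v_t\in V$ and sets $B_1,\dots,B_t\in\mathcal B$ with $B_i\cap\{v_1,\dots,v_t\}=\{v_i,v_{i+1}\}$ for all $i$, where $v_{t+1}=v_1$. The family is \emph{totally balanced} if it has no special cycle.

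Given a linear ordering $\prec$ of $V$, the \emph{trace at $x$} of a set $B\ni x$ is $\{y\in B:y\succeq x\}$. The ordering is \emph{nested} if, for every $x$, the traces at $x$ of the members containing $x$ form a chain under inclusion.

\begin{THM}[Brouwer and Kolen~\cite{BK80}; Anstee and Farber~\cite{AF84}]\label{thm:nest}
A family is totally balanced if and only if it has a nested ordering.
\end{THM}

\begin{THM}[Farber~\cite{Farber83}]\label{thm:farber}
A graph is strongly chordal if and only if its maximal cliques form a totally balanced family.
\end{THM}

A \emph{cover} of $G$ is a family of subsets of $V(G)$ such that every vertex and every edge lies in a member. Its \emph{graph} joins two vertices when they lie in a common member.

\begin{LEM}\label{lem:cover}
The graph of a totally balanced cover is strongly chordal, and each of its cliques lies in a member. Hence $\sctw(G)\le k$ if and only if $G$ has a totally balanced cover by sets of size at most $k+1$. Such a cover can be chosen to be closed under intersection.
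\end{LEM}
\begin{proof}
Take a nested ordering. A clique with first vertex $x$ lies in the largest trace at $x$. So the maximal cliques are members of the cover, and Theorem~\ref{thm:farber} gives the first two statements. Adding intersections of members creates no new traces, which gives the third.
\end{proof}

\subsection{Important Separators}

For distinct vertices $p,q$ of a graph $J$, a \emph{$(q,p)$-separator} is a set $K\subseteq V(J)-\{p,q\}$ such that $J-K$ has no path from $q$ to $p$. We use the standard bound on the number of important separators in the following form.

\begin{THM}[Marx~\cite{Marx06}; Chen, Liu and Lu~\cite{CLL09}]\label{thm:imp}
For every $c$, there is a family of at most $4^c$ $(q,p)$-separators of size at most $c$ with the following property. For every $(q,p)$-separator $K$ of size at most $c$, the family has a member $K'$ such that each vertex reachable from $q$ in $J-K$ is reachable from $q$ in $J-K'$.
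\end{THM}

\subsection{The Class XALP}

A parameterized problem is in XALP if an alternating Turing machine solves it with $f(k)\log n$ space and a computation tree of size $f(k)n^{O(1)}$, for a computable function $f$. Hardness is with respect to parameterized logspace reductions, and it implies W[$t$]-hardness for all $t$~\cite{BGJPP22}.

We state \textsc{Tree-Chained Multicolour Clique} in the language of constraints. The input is a rooted binary tree with $\kappa$ variables at each node, all with domain $\{0,\dots,\nu\}$. For every two variables at the same node or at adjacent nodes, there is a table of allowed pairs of values. The question is whether some assignment satisfies all these constraints.

\begin{THM}[Bodlaender et al.~\cite{BGJPP22}]\label{thm:tcmc}
\textsc{Tree-Chained Multicolour Clique}, with parameter $\kappa$, is $\mathrm{XALP}$-complete.
\end{THM}

The case of a single node is \textsc{Multicolour Clique}. Under the Exponential Time Hypothesis, it has no algorithm with running time $f(\kappa)n^{o(\kappa)}$; see~\cite[Chapter 14]{Cygan15}.

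\section{Characterization with Elimination Orderings}\label{sec:order}

In this section, we give a formula for strongly chordal treewidth. It refines the usual elimination process by attaching a number to each fill edge.

\begin{definition}
Let $\prec$ be a linear ordering of $V(G)$. Start with $r(uv)=1$ for the edges of $G$ and $r(uv)=0$ for all other pairs of distinct vertices. Process the vertices in increasing order. When $x$ is processed, for every two distinct $u,v\succ x$ with $r(xu)>0$ and $r(xv)>0$, replace $r(uv)$ by
\[\max\bigl\{r(uv),\ 1+\min\{r(xu),r(xv)\}\bigr\}.\]
The final value of $r(uv)$ is the \emph{rank} of the pair $uv$.
\end{definition}

The values $r(xu)$ are already final when $x$ is processed. Let $C(x)$ be the vertex set of the component of $G[\{y:y\preceq x\}]$ that contains $x$. The pairs of positive rank are the edges of the usual filled graph. So, by~\cite{RTL76}, for $x\prec y$ we have
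\begin{equation}\label{eq:fill}
r(xy)>0\quad\text{if and only if}\quad y\in N(C(x)).
\end{equation}

\begin{THM}\label{thm:rank}
A graph has strongly chordal treewidth at most $k$ if and only if it has an ordering in which all ranks are at most $k$.
\end{THM}

Tran and Tsujie~\cite{TT22} characterized the strongly chordal graphs themselves by edge labelings of a similar flavor. The point of Theorem~\ref{thm:rank} is that only the filled graph is labeled, and this graph need not be strongly chordal.

\begin{proof}
Suppose that $\sctw(G)\le k$. Take a cover as in Lemma~\ref{lem:cover} and a nested ordering for it. If $u\prec v$ lie in a common member, let $c(uv)$ be the least size of a trace at $u$ that contains $v$. Then $2\le c(uv)\le k+1$.

Let $x\prec u,v$, and suppose that $c(xu)$ and $c(xv)$ are defined. The two traces attaining these values are comparable, so the larger one contains $x$, $u$ and $v$. Hence $c(uv)$ is defined, and $c(uv)\le\max\{c(xu),c(xv)\}-1$. By induction along the process, every pair with $r(uv)>0$ lies in a member and satisfies $r(uv)\le k+2-c(uv)$. So all ranks are at most $k$.

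Conversely, suppose that all ranks are at most $k$. Call a nonempty set \emph{complete} if all its pairs have positive rank. For $j\ge1$, let
\[N_j(x)=\{y\succ x:r(xy)\ge j\}.\]
All pairs in $N_j(x)$ have rank at least $j+1$. For a complete set $S$ with first vertex $x$, let $S^*=S$ if $\abs S=1$, and otherwise let
\[S^*=\{x\}\cup N_j(x)^*,\qquad\text{where } j=\min\{r(xy):y\in S-\{x\}\}.\]
This recursion and the inductions below run over the first vertex of the set, from last to first. Clearly $S\subseteq S^*$, so the sets $S^*$ form a cover of $G$.

Let $1\le i\le k+1$. We show that $\abs{S^*}\le k+2-i$ if all pairs in $S$ have rank at least $i$. This is clear if $\abs S=1$. Otherwise $i\le j\le k$, and by induction $\abs{S^*}\le 1+(k+2)-(j+1)\le k+2-i$. Taking $i=1$ shows that every $S^*$ has size at most $k+1$.

Next we show that $S_0^*\subseteq S^*$ whenever $\emptyset\ne S_0\subseteq S$. This is clear if $S_0=\{x\}$. If $x\notin S_0$, then $S_0\subseteq N_j(x)$, and induction applies. In the remaining case, $S_0^*=\{x\}\cup N_i(x)^*$ for some $i\ge j$, and induction applies to $N_i(x)\subseteq N_j(x)$.

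Finally, unrolling the recursion shows that the trace of $S^*$ at any vertex $y\in S^*$ is $\{y\}$ or $\{y\}\cup N_i(y)^*$ for some $i$. By the previous paragraph, these sets form a chain for each $y$. So the ordering is nested, and $\sctw(G)\le k$ by Lemma~\ref{lem:cover}.
\end{proof}

\begin{COR}\label{cor:alg}
Deciding whether $\sctw(G)\le k$ is in $\mathrm{XALP}$, and it can be done in time $f(k)n^{k+O(1)}$.
\end{COR}
\begin{proof}
We may assume that $G$ is connected. A \emph{state} is a connected set $C$ with $\abs{N(C)}\le k$, together with a map $\lambda$ from the pairs in $N(C)$ to $\{1,\dots,k\}$. Recursively, a state is \emph{feasible} if there are $x\in C$ and values $\lambda(xu)\in\{1,\dots,k\}$ for $u\in N(C)$ such that
\begin{itemize}
\item $\lambda(uv)>\min\{\lambda(xu),\lambda(xv)\}$ for all distinct $u,v\in N(C)$, and
\item each component of $G[C]-x$, with the restriction of $\lambda$, is a feasible state.
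\end{itemize}
If an ordering has all ranks at most $k$, then every $C(x)$, with $\lambda=r$, is a feasible state. Here $\abs{N(C(x))}\le k$, because $S=\{x\}\cup N(C(x))$ is complete and $\abs{S^*}\le k+1$. Conversely, suppose that the state $V(G)$ is feasible. Order the vertices so that each chosen $x$ comes after the rest of its set $C$. Then $C=C(x)$, and \eqref{eq:fill} and induction give $r\le\lambda$ on all pairs of positive rank. So $\sctw(G)\le k$ if and only if $V(G)$ is feasible.

A state is specified by $N(C)$, one vertex of $C$, and $\lambda$. Dynamic programming over the states gives the time bound. An alternating machine stores a state in $f(k)\log n$ space, guesses $x$ and the new values, and branches universally over the components, using the logspace algorithm for connectivity~\cite{Reingold08}. Its computation tree visits one state for each vertex of $G$.
\end{proof}

\section{Characterization of Bounded Strongly Chordal Treewidth}\label{sec:outer}

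This section proves our main structural result.

\begin{THM}\label{thm:outer}
A minor-closed class of graphs has bounded strongly chordal treewidth if and only if it does not contain all outerplanar graphs.
\end{THM}

\subsection{Outerplanar Graphs of Large Width}

\begin{PROP}\label{prop:lower}
If $d=(k+3)^{k+1}$, then $\sctw(O_d)>k$.
\end{PROP}

We need a simple property of totally balanced families.

\begin{LEM}\label{lem:path}
Let $\mathcal B$ be totally balanced, let $v_0,\dots,v_t$ be distinct vertices with $t\ge1$, and let $B,B_1,\dots,B_t\in\mathcal B$. Suppose that $B\cap\{v_0,\dots,v_t\}=\{v_0,v_t\}$ and that $v_{i-1},v_i\in B_i$ for all $i$. Then some $B_i$ contains both $v_0$ and $v_t$.
\end{LEM}
\begin{proof}
Take a shortest sequence from $v_0$ to $v_t$, among the given vertices, in which consecutive terms lie in a common $B_i$. No $B_i$ contains two nonconsecutive terms. If there were three or more terms, they would form a special cycle with $B$.
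\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Suppose that $O_d$ has a totally balanced cover, closed under intersection, by sets of size at most $k+1$. If $p$ and $q$ lie in a common member, let $\cl(p,q)$ be the smallest such member. Put $\ell_i=(k+3)^{k-i}$. For each $i=0,\dots,k$, we find an integer $a\le d-\ell_i$ and vertices $p<q$ of depth at most $a$ such that
\begin{enumerate}
\item $\cl(p,q)$ is defined and has at least $i+2$ vertices, and
\item $\cl(p,q)$ has no vertex of depth at most $a+\ell_i$ strictly between $p$ and $q$.
\end{enumerate}
For $i=k$, this is a contradiction.

An interval of integers is \emph{free} for a member if it contains the depth of none of its vertices. Among any $k+2$ disjoint intervals, one is free. For $i=0$, choose an interval $(a,a+\ell_0]\subseteq(0,d]$ that is free for $\cl(0,1)$. Let $p<q$ be consecutive among the vertices of $\cl(0,1)$ of depth at most $a$. Both conditions hold, as $\cl(p,q)\subseteq\cl(0,1)$.

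Now let $a,p,q$ be given for some $i<k$, and put $B=\cl(p,q)$. The multiples of $2^{-a-1}$ in $[p,q]$ form a path of $O_d$ with at least two edges and no interior vertex in $B$. By Lemma~\ref{lem:path}, some member $B'$ contains $p$, $q$ and an edge of this path. In particular, $B'$ has a vertex of depth at most $a+1$ strictly between $p$ and $q$.

Since $\ell_i\ge1+(k+2)\ell_{i+1}$, some interval $(a',a'+\ell_{i+1}]\subseteq(a+1,a+\ell_i]$ is free for $B'$. Let $p=v_0<\dots<v_t=q$ be the vertices of $B'\cap[p,q]$ of depth at most $a'$. Then $t\ge2$, and $v_1,\dots,v_{t-1}\notin B$. By Lemma~\ref{lem:path} again, some $\cl(v_{j-1},v_j)$ contains $p$ and $q$, and hence contains $B$. It is strictly larger than $B$, and it is a subset of $B'$. So $a'$, $v_{j-1}$ and $v_j$ satisfy both conditions for $i+1$.
\end{proof}

\subsection{A Decomposition into Regions}

For the other direction, we prove the following.

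\begin{PROP}\label{prop:upper}
Let $d\ge1$. If $G$ has treewidth less than $w$ and no $O_d$ minor, then $\sctw(G)\le2^{O(w)}d$.
\end{PROP}

We construct one ordering, and show that a pair of large rank in it yields an $O_d$ minor. An arbitrary ordering of small treewidth will not do: eliminating every second vertex of a long cycle, repeatedly, produces large ranks. Property (iii) below excludes such waste. For the rest of the section, $G$ is a connected graph of treewidth less than $w$.

\begin{LEM}\label{lem:regions}
There are an integer $b=2^{O(w)}$ and a rooted tree of connected sets, called \emph{regions}, whose root is $V(G)$, such that every region $R$ has the following properties.
\begin{enumerate}
\item[(i)] $\abs{N(R)}\le2w$.
\item[(ii)] There is a set $Y(R)\subseteq R$ with $1\le\abs{Y(R)}\le b$ such that the children of $R$ are the vertex sets of the components of $G[R-Y(R)]$.
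\item[(iii)] Let $p,q\in N(R)$ be distinct, let $R'$ be a child of $R$ with $p\in N(R')$, and let $K\subseteq R$ with $\abs K\le2w$. If $G[R\cup\{p,q\}]-K$ has a path from $q$ to $R'$, then it has a path from $q$ to $p$.
\end{enumerate}
\end{LEM}
\begin{proof}
We use a standard closure operation. Fix a rooted tree decomposition of $G$ with bags of size at most $w$. Given a nonempty set $A\subseteq V(G)$, mark one node whose bag contains $a$ for each $a\in A$, and close the marked set under lowest common ancestors. At most $2\abs A$ nodes are marked, and each component of the rest of the tree is adjacent to at most two of them. Let $A^+$ be the union of the marked bags. Then $A\subseteq A^+$, $\abs{A^+}\le2w\abs A$, and each component of $G-A^+$ has at most $2w$ neighbors.

Let $R$ be a region satisfying (i). For each ordered pair of distinct $p,q\in N(R)$, apply Theorem~\ref{thm:imp} to $J=G[R\cup\{p,q\}]$ with $c=2w$. Let $A$ consist of the vertices of all the resulting separators, the set $N(R)$, and one vertex of $R$. Put $Y(R)=A^+\cap R$, so that $\abs{Y(R)}\le2^{O(w)}$. The components of $G[R-Y(R)]$ are components of $G-A^+$. So they satisfy (i), and we recurse on them.

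If (iii) fails, then $K$ is a $(q,p)$-separator in $J$. So there is a $(q,p)$-separator $K'\subseteq Y(R)$ such that $q$ reaches $R'$ in $J-K'$. But $R'$ is connected, is disjoint from $K'$, and contains a neighbor of $p$. This is a contradiction.
\end{proof}

Any two regions are nested or disjoint, and there is no edge between disjoint regions. Fix an ordering $\prec$ in which, for every region $R$, the set $Y(R)$ comes after the rest of $R$. Then $N(R)$ comes after all of $R$.

For each pair $e=uv$ with $r(e)\ge2$, fix a vertex $x=x(e)$ before $u$ and $v$ such that $r(e)=1+\min\{r(ux),r(xv)\}$. We call $x$ the \emph{pivot} of $e$, and we call the pairs $ux$ and $xv$ the \emph{children} of $e$. They have rank at least $r(e)-1$. Iterating gives a binary tree of \emph{descendants} of $e$, in which different nodes may carry the same pair. Let $R(e)$ be the smallest region containing $x(e)$, so that $x(e)\in Y(R(e))$. The following facts hold for pairs $e$ and $f$ of rank at least two.
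\begin{enumerate}
\item[(F1)] Both ends of $e$ lie in $N(C(x(e)))$, and $C(x(e))\subseteq R(e)$.
\item[(F2)] If $f$ is a child of $e$, then $x(f)\prec x(e)$, $C(x(f))\subseteq C(x(e))$ and $R(f)\subseteq R(e)$.
\item[(F3)] If $f$ is a descendant of $e$ at distance at least $b$, then $R(f)\ne R(e)$ and $R(f)\subseteq C(x(e))$.
\end{enumerate}
Indeed, (F1) follows from \eqref{eq:fill} and the choice of $\prec$, and (F2) follows from (F1) because $x(e)$ is an end of $f$. For (F3), the at least $b+1$ pivots from $e$ to $f$ are distinct, so they do not all lie in $Y(R(e))$. Thus $R(f)\subsetneq R(e)$. Now $R(f)$ is a connected set that precedes $x(e)$ and meets $C(x(e))$, so it lies in $C(x(e))$.

\subsection{From Large Ranks to Outerplanar Minors}

\begin{definition}
Let $D$ be a connected set. A vertex $p\in N(D)$ is \emph{$d$-rich in $D$} if, for every $q\in N(D)-\{p\}$, the graph $G[D\cup\{p,q\}]$ has an $O_d$ minor rooted at $p$ and $q$.
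\end{definition}

Every vertex of $N(D)$ is $0$-rich in $D$. Richness is also monotone: if $p$ is $d$-rich in $D$, then it is $d$-rich in every connected set $D'\supseteq D$ with $p\notin D'$. To see this, let $q\in N(D')-\{p\}$, and take a path from $q$ through $D'$ that stops at its first vertex $q'$ in $N(D)$. Add this path to the branch set of $q'$ in a minor rooted at $p$ and $q'$.

\begin{LEM}\label{lem:cycle}
Let $M$ be connected and let $p\in N(M)$. Let $G'$ be obtained from $G[M\cup\{p\}]$ by contracting some disjoint connected subsets of $M$ to single vertices. Suppose that $G'$ has a cycle through $p$ and through four contracted sets such that, for each of these four sets $D$, both neighbors of $D$ on the cycle are uncontracted vertices that are $d$-rich in $D$. Then $p$ is $(d+1)$-rich in $M$.
\end{LEM}
\begin{proof}
Let $q\in N(M)-\{p\}$, and add $q$ with its edges to $G'$. As $M$ is connected, some path $P$ from $q$ meets the cycle only in its last vertex $y$, where $y\ne p$. At least three of the four sets differ from $y$. So one of the two paths from $p$ to $y$ on the cycle has two of them in its interior. Write this path as
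\[p,\dots,u,D,v,\dots,u',D',v',\dots,y,\]
where possibly $p=u$, $v=u'$ or $v'=y$.

Take an $O_d$ minor in $G[D\cup\{u,v\}]$ rooted at $u$ and $v$, and one in $G[D'\cup\{u',v'\}]$ rooted at $u'$ and $v'$. Contract the subpath from $p$ to $u$, the subpath from $v$ to $u'$, and the subpath from $v'$ to $y$ together with $P$. The two copies of $O_d$ now share one root. The other path from $p$ to $y$ on the cycle joins their other roots. This gives an $O_{d+1}$ minor rooted at $p$ and $q$.
\end{proof}

The next lemma is the heart of the proof. Put $\ell_j=16^{2w+1-j}\,b$ for $1\le j\le2w+1$, and put $L_d=2+d(b+\ell_1)$.

\begin{LEM}\label{lem:rich}
If $r(e)\ge L_d$, then both ends of $e$ are $d$-rich in $C(x(e))$.
\end{LEM}
\begin{proof}
We use induction on $d$. The case $d=0$ is (F1). Suppose that $r(e)\ge L_{d+1}$, and let $p$ be an end of $e$. From now on, we consider only descendants of $e$ whose distance from $e$ is between $b$ and $b+\ell_1$. They have rank at least $L_d$, and by (F3) their regions lie in $C(x(e))$. By monotonicity, it suffices to show that $p$ is $(d+1)$-rich in one of these regions.

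A \emph{branch} of length $\ell$ is a sequence $e_0,\dots,e_\ell$ of such descendants, each a child of the previous one. Its \emph{core} is $N(R(e_0))\cap N(R(e_\ell))$. The core is contained in $N(R)$ for every region $R$ with $R(e_\ell)\subseteq R\subseteq R(e_0)$.

Always passing to the child that contains $p$ gives a branch of length $\ell_1$. By (F1), its core contains $p$. Choose $j$ as large as possible such that some branch $e_0,\dots,e_\ell$ of length $\ell=\ell_j$ has a core $X$ with $p\in X$ and $\abs X\ge j$. By Lemma~\ref{lem:regions}(i), $j\le2w$.

Let $s=x(e_0)$, which is an end of $e_1$. Regard $s$ as the left end of $e_1$. Order the descendants of $e_1$ from left to right, by giving an ordered pair $(u,v)$ with pivot $x$ the left child $(u,x)$ and the right child $(x,v)$. Keeping $e_0$, $e_1$ and $X$ fixed, we change the rest of the branch if necessary so that
\begin{equation}\label{eq:left}
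\parbox{0.82\textwidth}{$e_\ell$ is the leftmost descendant $f$ of $e_1$ at distance $\ell-1$ that satisfies $X\subseteq N(R(f))$.}
\end{equation}
The core of the new branch still contains $X$.

For $0\le i\le16$, let $M_i=R(e_{i\ell_{j+1}})$. By (F3), $M_0\supsetneq M_1\supsetneq\dots\supsetneq M_{16}$. The \emph{level} of a vertex of $M_0$ is the largest $i$ such that it lies in $M_i$. The vertex $s\in Y(M_0)$ has level $0$.

\begin{claim}\label{cl:levels}
The levels of adjacent vertices of $M_0$ differ by at most one.
\end{claim}
\begin{proof}
Otherwise, some $v\in M_0$ lies in $N(M_i)\cap N(M_{i+1})$ for some $i$. The part of the branch from $e_{i\ell_{j+1}}$ to $e_{(i+1)\ell_{j+1}}$ has length $\ell_{j+1}$, and its core contains $X\cup\{v\}$. As $X$ is disjoint from $M_0$, this contradicts the choice of $j$.
\end{proof}

Call a region $R$ \emph{main} if $M_{16}\subseteq R\subseteq M_0$. A \emph{side region} is a child of a main region that is not itself main. The side regions are pairwise disjoint, and they avoid $Y(R)$ for every main region $R$. Each region inside $M_0$ that is not main lies in a side region. Each side region is contained in or disjoint from each $M_i$, so all its vertices have the same level.

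\begin{claim}\label{cl:chain}
There is a sequence $Q=v_0,D_1,v_1,\dots,D_t,v_t$ with the following properties. The $D_i$ are distinct side regions, and the $v_i$ are distinct vertices of $M_0$ outside all side regions. Both $v_{i-1}$ and $v_i$ are $d$-rich in $D_i$. Moreover, $v_0=s$, and $v_t$ has level at least $15$.
\end{claim}
\begin{proof}
For each $1\le i<\ell$ such that $e_{i+1}$ is the right child of $e_i$, list the left child of $e_i$. These pairs form a walk from $s$ to the left end $s'$ of $e_\ell$. As long as the walk contains a pair $f$ such that $R(f)$ is main, replace $f$ by its two children.

All pairs that occur are to the left of the branch, and $X\subseteq N(R)$ for every main region $R$. So, by \eqref{eq:left}, no pair at distance $\ell-1$ from $e_1$ is ever replaced, and the process stops.

Each vertex of the final walk is the pivot of a pair whose region is main. So it lies in $M_0$ and in no side region. For each pair $f$ of the final walk, $C(x(f))\subseteq R(f)\subseteq D$ for some side region $D$. By the induction hypothesis and monotonicity, both ends of $f$ are $d$-rich in $D$.

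We thus have a walk from $s$ to $s'$ that alternates between vertices and side regions. Let $Q$ be a path from $s$ to $s'$ within this walk. By (F1), $s'$ has a neighbor in $M_{16}$. So its level is at least $15$, by Claim~\ref{cl:levels}.
\end{proof}

Let $G'$ be obtained from $G[M_0\cup\{p\}]$ by contracting $D_1,\dots,D_t$. Then $Q$ is a path in $G'$. The vertices of $G'-p$ inherit their levels, and Claim~\ref{cl:levels} remains true for them.

\begin{claim}\label{cl:chord}
For $i\in\{1,13\}$, the graph $G'$ has a path from $p$ to $Q$ whose vertices other than $p$ have levels in $[i-1,i+2]$.
\end{claim}
\begin{proof}
Let $q$ be the last term of $Q$ with level less than $i$. It has level $i-1$ and is adjacent to $M_i$. There is no edge between disjoint regions, so $q$ is an uncontracted vertex, and $q\in N(M_i)$. Let $R'$ be the main child of $M_i$. Then $M_{i+1}\subseteq R'$ and $p\in N(M_i)\cap N(R')$.

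Put $K=N(M_{i+3})\cap M_0$. We have $\abs K\le2w$, and all vertices of $K$ have level $i+2$. Following $Q$ from $q$ to the first later term of level $i+1$ gives a path from $q$ to $R'$ in $G[M_i\cup\{q\}]-K$. By Lemma~\ref{lem:regions}(iii), there is a path from $q$ to $p$ in $G[M_i\cup\{p,q\}]-K$. Before it reaches $p$, this path stays in $M_0-K$, so it cannot enter $M_{i+3}$. Its image in $G'$ contains the required path.
\end{proof}

Follow each of the two paths of Claim~\ref{cl:chord} from $p$ until it first meets $Q$. Their levels lie in $[0,3]$ and in $[12,15]$, so they share only $p$. Together with a subpath of $Q$, they form a cycle of $G'$. This subpath has interior vertices on all eight levels $4,\dots,11$. As $Q$ alternates, at least four of its interior vertices are contracted side regions. By Lemma~\ref{lem:cycle}, $p$ is $(d+1)$-rich in $M_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
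We may treat the components separately, so let $G$ be connected. By Lemma~\ref{lem:rich} and (F1), a pair of rank at least $L_d$ would give an $O_d$ minor rooted at its ends. So all ranks are less than $L_d$. Theorem~\ref{thm:rank} gives $\sctw(G)\le1+d(b+\ell_1)\le2^{O(w)}d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
A class that contains all outerplanar graphs has unbounded strongly chordal treewidth, by Proposition~\ref{prop:lower}. If a minor-closed class omits an outerplanar graph on $d$ vertices, then none of its members has an $O_d$ minor. Since $O_d$ is planar, the class has bounded treewidth~\cite{RS5}, and Proposition~\ref{prop:upper} applies.
\end{proof}

\section{The Complexity of Strongly Chordal Treewidth and Directed Spaghetti Treewidth}\label{sec:hard}

In this section, we prove our second main result.

\begin{THM}\label{thm:hard}
With $k$ as the parameter, deciding whether $\sctw(G)\le k$ is $\mathrm{XALP}$-complete, and deciding whether $\dptw(G)\le k$ is $\mathrm{XALP}$-hard. In particular, both problems are $\mathrm{W}[t]$-hard for all $t$. Under the Exponential Time Hypothesis, neither can be solved on $n$-vertex graphs in time $f(k)n^{o(k)}$ for a computable function $f$.
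\end{THM}

The graph that we construct consists of a tree of large cliques, which serves as a clock, and of strips that run alongside it. To avoid a $3$-sun, each strip must advance by at least one position at each step of the clock. So the lead of a strip over the clock never decreases, and we can use it as a counter.

\subsection{Counter Systems}

\begin{definition}
A \emph{counter system} consists of a rooted tree $T$ of maximum degree at most three, an integer $q\ge2$, a set of \emph{counters}, and a set of \emph{checks}. Each counter $i$ has a downward path $P_i$ in $T$ with at least one edge. Each edge of $T$ carries at most one check $(i,a,i',a')$, where $i\ne i'$ are counters whose paths contain the edge and $a,a'\in\{0,\dots,q\}$. The \emph{load} is the largest number of paths $P_i$ that contain a common node.
\begin{itemize}
\item A \emph{run} gives each counter $i$ a function $\sigma_i\colon E(P_i)\to\{0,\dots,q\}$, non-decreasing along $P_i$, such that no check $(i,a,i',a')$ on an edge $e$ has both $\sigma_i(e)=a$ and $\sigma_{i'}(e)=a'$.
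\item A \emph{safe run} gives each counter $i$ a constant $\sigma_i\in\{1,\dots,q-1\}$ such that every check $(i,a,i',a')$ has $\abs{\sigma_i-a}\ge2$ or $\abs{\sigma_{i'}-a'}\ge2$.
\end{itemize}
\end{definition}

\begin{LEM}\label{lem:counters}
From an instance of \textsc{Tree-Chained Multicolour Clique}, one can compute in logarithmic space a counter system of load $O(\kappa)$ with the following property. It has a safe run if the instance is satisfiable, and it has no run otherwise.
\end{LEM}
\begin{proof}
We may assume that $\nu\ge1$ and, by adding a node with unconstrained variables, that the input tree has an edge. Put $q=3\nu+2$, and say that a counter in state $\sigma$ has \emph{value} $\lfloor\sigma/3\rfloor$.

A \emph{test} of a relation between the values of two counters is a downward path that carries $2q+1$ repetitions of a list of checks. The list has one check for each pair of states whose values violate the relation. In a run, the two counters change at most $2q$ times in total. So both are constant during some repetition, and there their values satisfy the relation.

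To build $T$, replace each node $u$ of the input tree by a downward path $S_u$. For each child $v$ of $u$, identify the top of $S_v$ with the bottom of $S_u$. For each edge $uv$ of the input tree and each variable at $u$ or $v$, create a \emph{copy} of the variable. A copy consists of two counters with path $S_u\cup S_v$, and its value is that of its first counter. The path $S_u$ consists of the following tests, in this order.
\begin{enumerate}
\item For each copy whose path begins with $S_u$, the values of its two counters sum to $\nu$.
\item Any two copies of the same variable on $S_u$ have the same value. Any two copies on $S_u$ of variables joined by a constraint satisfy that constraint.
\item For each copy whose path ends with $S_u$, the values of its two counters sum to $\nu$.
\end{enumerate}
The load is at most $28\kappa$.

Given a satisfying assignment, put the two counters of each copy of a variable with value $x$ in the states $3x+1$ and $3(\nu-x)+1$. A state with a different value differs from such a state by at least two. So this is a safe run.

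Conversely, consider a run. The two values of a copy are non-decreasing, and they have sum $\nu$ at some point of its first test and at some point of its last test. So they are constant in between, and in particular during all tests of the second kind in which the copy takes part. All copies of a variable at $u$ are present on $S_u$. Hence they agree, and the resulting assignment satisfies every constraint.
\end{proof}

\subsection{The Construction}

Take a counter system of load $m$. Subdivide each edge of $T$ into a path of $2q+3$ edges, and put its check, if it has one, on the middle edge. This does not affect the existence of a run or of a safe run. We again write $T$ for the resulting tree. On each new path, call the edges alternately \emph{small} and \emph{large}, starting and ending with a small one. Put
\[h=2m+1,\qquad k+1=12h-1.\]

The graph $G$ has the following disjoint sets of vertices.
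\begin{itemize}
\item Each edge $e$ of $T$ has a \emph{clock set} $C_e$. Its size is $3h$ if $e$ is small and $6h$ if $e$ is large, plus $h$ if $e$ carries a check.
\item For a node $t$ of $T$, let $K_t$ be the union of the sets $C_e$ over the edges $e$ at $t$. Extend $K_t$ by new \emph{padding vertices} to a set $K_t^+$ of size $k+1$.
\item A counter $i$ whose path has the edges $e_0,\dots,e_N$, from top to bottom, has \emph{blocks} $Z_i(1),\dots,Z_i(N+q-1)$. The block $Z_i(j+a)$ is \emph{heavy} if $e_j$ carries a check that names $i$ with state $a$. A heavy block has $h$ vertices, and every other block has one.
\end{itemize}
The edges of $G$ are those needed to make the following sets cliques: each $K_t^+$, each $Z_i(j)\cup Z_i(j+1)$, and, for each counter $i$, the sets $C_{e_0}\cup Z_i(1)$ and $C_{e_N}\cup Z_i(N+q-1)$.

We have $\abs{K_t}=10h$ if $t$ is an end of an edge with a check, and $\abs{K_t}\le9h$ otherwise. Every path of three edges in $T$ has a large edge, so its three clock sets together have at least $12h>k+1$ vertices.

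\begin{PROP}\label{prop:complete}
If the system has a safe run, then $G$ has a supergraph $H$ with $\omega(H)\le k+1$ that is both strongly chordal and a DV graph.
\end{PROP}
\begin{proof}
Give each block of a counter $i$ a \emph{home} edge, as follows. The block $Z_i(j+\sigma_i)$ has home $e_j$ for $1\le j\le N-1$. Earlier blocks have home $e_0$, and later blocks have home $e_N$. Since $1\le\sigma_i\le q-1$, each edge of $P_i$ is the home of at least one and at most $q$ consecutive blocks of $i$.

We build a tree decomposition. Each node $t$ of $T$ gets a bag $A_t\supseteq K_t$, and a pendant bag $K_t^+$ adjacent to $A_t$. For each edge $e=st$, with $s$ above $t$, join $A_s$ to $A_t$ through a path of bags $B_e^1,\dots,B_e^q$, each containing $C_e$. For each counter whose path contains $e$, let $Z^1,\dots,Z^c$ be its blocks with home $e$. Put $Z^1$ into $A_s$, put $Z^c$ into $A_t$, and put $Z^{\min\{g,c\}}\cup Z^{\min\{g+1,c\}}$ into $B_e^g$ for each $g$. The bags contain nothing else. They form a cover of $G$; let $H$ be its graph.

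\smallskip\noindent\emph{The bags have size at most $k+1$.}
This is clear for the pendant bags. Any other bag contains at most $2m=h-1$ blocks. The two heavy blocks of a check have homes at most $q-1$ steps away from the edge of the check. So all heavy blocks in one bag come from the same check, and there are at most two. Thus a bag with at most $9h$ clock vertices has size at most $9h+2h+(h-1)=k+1$.

The remaining bags are the bags $A_t$ where $t$ is an end of an edge $e$ with a check. As the run is safe, one of the heavy blocks of this check has its home at least two steps away from $e$. That block is not in $A_t$, so $\abs{A_t}\le10h+h+(h-1)=k+1$.

\smallskip\noindent\emph{The graph $H$ is a DV graph.}
Color the nodes of $T$ properly black and white. For each edge $st$, direct the path between $A_s$ and $A_t$ from its black end to its white end. Direct the edge between $K_t^+$ and $A_t$ towards $A_t$ if $t$ is black, and away from $A_t$ if $t$ is white. For $e=st$, the bags containing a vertex of $C_e$ form a directed path between $K_s^+$ and $K_t^+$. The bags containing a vertex with home $e$ form a subpath of it. A padding vertex lies in only one bag.

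\smallskip\noindent\emph{The bags have a nested ordering.}
List the padding vertices first. Then go through the edges of $T$, deeper edges first. For an edge $e=st$, with $s$ above $t$, list the vertices with home $e$ in the order of their highest bags, lowest first. Then list $C_e$.

Let $z$ have home $e$. Its bags lie on the path from $A_s$ to $A_t$. Suppose that $y\succ z$ lies in one of these bags other than $A_s$. Then $y\in C_e$, or $y$ has home $e$ and its highest bag is at least as high as that of $z$. In both cases, $y$ lies in every higher bag that contains $z$. So the traces at $z$ form a chain.

Let $z\in C_e$. Every bag that contains $z$, other than $K_s^+$ and $A_s$, has the same trace at $z$ as $C_e$. The bag $K_s^+$ has the same trace as $K_s$. Since $C_e\subseteq K_s\subseteq A_s$, the traces again form a chain.

By Theorem~\ref{thm:nest} and Lemma~\ref{lem:cover}, $H$ is strongly chordal and $\omega(H)\le k+1$.
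\end{proof}

\begin{PROP}\label{prop:sound}
If $G$ has a chordal supergraph $H$ with $\omega(H)\le k+1$ and no induced $S_3$, then the system has a run.
\end{PROP}
\begin{proof}
Fix a clique tree of $H$, and identify its nodes with the maximal cliques. Each $K_t^+$ is a node, because it has size $k+1$. For an edge $e$ of $T$, the nodes that contain $C_e$ form a nonempty subtree $U_e$.

\begin{claim}\label{cl:triangle}
The maximal cliques of $H$ have no special cycle of length three.
\end{claim}
\begin{proof}
Suppose that $X_1,X_2,X_3$ are maximal cliques and that $v_i\in X_j$ exactly when $i\ne j$. The median $X$ of the three nodes contains $v_1$, $v_2$ and $v_3$. So the $X_i$ lie in three different components of the clique tree minus $X$. By maximality, $X_i$ has a vertex $y_i$ that is not adjacent to $v_i$. Then $y_i\notin X$, so $y_i$ occurs only in the component of $X_i$. Hence the $y_i$ are distinct and pairwise nonadjacent, and the six vertices induce $S_3$.
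\end{proof}

\begin{claim}\label{cl:meet}
The subtrees $U_e$ and $U_f$ meet if and only if $e$ and $f$ have a common end.
\end{claim}
\begin{proof}
If $t$ is a common end, then both subtrees contain $K_t^+$. Suppose that the converse fails, and take a counterexample for which the path $e=f_0,\dots,f_g=f$ in $T$ is shortest. Then $g\ge2$, and the intersection graph of $U_{f_0},\dots,U_{f_g}$ is a cycle. This graph is chordal, so $g=2$. By the Helly property of subtrees, some node contains $C_{f_0}\cup C_{f_1}\cup C_{f_2}$. But this set has more than $k+1$ vertices.
\end{proof}

Fix a counter $i$ whose path has the edges $e_0,\dots,e_N$, and write $U_j=U_{e_j}$. Let $W$ be the path of the clique tree from a node containing $C_{e_0}\cup Z_i(1)$ to a node containing $C_{e_N}\cup Z_i(N+q-1)$.

Let $1\le j\le N-1$. By Claim~\ref{cl:meet}, $U_0\cup\dots\cup U_{j-1}$ and $U_{j+1}\cup\dots\cup U_N$ are disjoint subtrees. Both $W$ and $U_j$ meet each of them, and so contain the shortest path from the first to the second. By Claim~\ref{cl:meet} again, this path starts in $U_{j-1}$ and ends in $U_{j+1}$. It is therefore the shortest path from $U_{j-1}$ to $U_{j+1}$. Let $X_jX_j'$ be its first edge. Then
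\begin{equation}\label{eq:X}
X_j\in U_{j-1}\cap U_j,\qquad X_j\notin U_{j+1},\qquad X_j'\in U_j,\qquad X_j'\notin U_{j-1}.
\end{equation}
As $X_j$ is the last node of $W$ in $U_0\cup\dots\cup U_{j-1}$, the edges $X_jX_j'$ occur on $W$ in the order of $j$.

Let $\pi(j)$ be the largest index such that every vertex of $Z_i(\pi(j))$ occurs in some node on the $X_j$ side of the edge $X_jX_j'$. The function $\pi$ is non-decreasing. Every vertex of $Z_i(\pi(j))$ also occurs on the other side. Indeed, either this is the last block, which lies in the last node of $W$, or the next block has a vertex that occurs only on the other side and is adjacent to all of $Z_i(\pi(j))$. Hence
\begin{equation}\label{eq:Z}
Z_i(\pi(j))\subseteq X_j\cap X_j'.
\end{equation}

\begin{claim}
The function $\pi$ is strictly increasing.
\end{claim}
\begin{proof}
Suppose that $\pi(j)=\pi(j+1)$, and let $z\in Z_i(\pi(j))$. By \eqref{eq:X} and \eqref{eq:Z}, the node $X_j$ contains $z$ and $C_{e_j}$, and it misses some $c'\in C_{e_{j+1}}$. Likewise, $X_{j+1}'$ contains $z$ and $C_{e_{j+1}}$, and it misses some $c\in C_{e_j}$. If $t$ is the common end of $e_j$ and $e_{j+1}$, then $K_t^+$ contains $c$ and $c'$ but not $z$. This contradicts Claim~\ref{cl:triangle}.
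\end{proof}

Put $\sigma_i(e_j)=\pi(j)-j$ for $1\le j\le N-1$, and put $\sigma_i(e_0)=0$ and $\sigma_i(e_N)=q$. Since $\pi(1)\ge1$ and $\pi(N-1)\le N+q-1$, the function $\sigma_i$ is non-decreasing with values in $\{0,\dots,q\}$.

Finally, let $e$ carry a check $(i,a,i',a')$. Both ends of $e$ have degree two in $T$. So $e$ has the same predecessor $e^-$ and the same successor $e^+$ on $P_i$ and on $P_{i'}$. The node $X_j$ that belongs to $e$ is the node of $U_{e^-}$ closest to $U_{e^+}$, and it is therefore the same for both counters. By \eqref{eq:X}, it contains the $10h$ vertices of $C_{e^-}\cup C_e$. If $\sigma_i(e)=a$ and $\sigma_{i'}(e)=a'$, then by \eqref{eq:Z} it also contains two heavy blocks. It would then have at least $12h>k+1$ vertices. So the functions $\sigma_i$ form a run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given an instance of \textsc{Tree-Chained Multicolour Clique}, apply Lemma~\ref{lem:counters} and then construct $G$ and $k$. This takes logarithmic space, and $k=O(\kappa)$.

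If the instance is satisfiable, then $\sctw(G)\le k$ and $\dptw(G)\le k$, by Proposition~\ref{prop:complete}. Strongly chordal graphs and DV graphs are chordal and have no induced $S_3$. So, if the instance is not satisfiable, then both parameters exceed $k$, by Proposition~\ref{prop:sound}. Hardness now follows from Theorem~\ref{thm:tcmc}, and the bound on the running time follows from the case of a single node. Membership for strongly chordal treewidth is Corollary~\ref{cor:alg}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that, on minor-closed classes, strongly chordal treewidth is to outerplanar graphs what pathwidth is to forests and treewidth is to planar graphs. We have also shown that neither strongly chordal treewidth nor directed spaghetti treewidth is fixed-parameter tractable, unless $\mathrm{FPT}=\mathrm{W}[1]$. The hardness proof applies to every class of supergraphs that contains the strongly chordal DV graphs and is contained in the chordal graphs with no induced $S_3$.

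Several questions remain. The bound of Proposition~\ref{prop:upper} is exponential in the treewidth, and we do not know whether a polynomial bound holds. Theorem~\ref{thm:hard} concerns exact computation, and it leaves open whether the two parameters have fixed-parameter approximation algorithms. We also have not shown that directed spaghetti treewidth is in XALP.

Finally, a tree with an added universal vertex has spaghetti treewidth equal to its pathwidth~\cite{BKKKO}. So a minor-closed class of bounded spaghetti treewidth excludes an apex-forest. It would be interesting to know whether the converse holds.

\end{document}
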